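\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boJ}{\mathcal{J}}
\newcommand{\boK}{\mathcal{K}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boT}{\mathcal{T}}
\newcommand{\boU}{\mathcal{U}}
\newcommand{\boW}{\mathcal{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{known}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

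\title{On the quantization and the splitting of two-dimensional Gross-Pitaevskii travelling waves in the KP I transonic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the limit, as the speed $c$ tends to $\sqrt2$, of all the travelling waves of the two-dimensional Gross-Pitaevskii equation with energy of order $\sqrt{2-c^2}$. No minimality is assumed. The rescaled waves decompose into finitely many KP I solitary waves, and their energy, counted in lumps, tends to an integer. Below $9$, this integer is triangular, as it is for a single solitary wave. The bound $9$ is optimal: for every speed close to $\sqrt2$, we construct a travelling wave which splits into nine lumps. The transonic limit is therefore not compact up to translations, and it has an energy level which no KP I solitary wave has.
\end{abstract}

\section{Introduction}

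\subsection{Statement of the results}

A travelling wave of the Gross-Pitaevskii equation
\begin{equation}\tag{GP}
i\partial_t\Psi=\Delta\Psi+\Psi(1-|\Psi|^2)\quad\text{on }\R^2\times\R
\end{equation}
is a solution $\Psi=u(x_1-ct,x_2)$. Its profile satisfies
\begin{equation}\label{TWc}\tag{TWc}
ic\,\partial_1u+\Delta u+u(1-|u|^2)=0.
\end{equation}
Throughout, travelling waves have speed $c\geq0$, are non-constant, and have finite energy
$$E(u)=\frac12\int_{\R^2}|\nabla u|^2+\frac14\int_{\R^2}(1-|u|^2)^2.$$
Their speed then lies in $(0,\sqrt2)$ (see \cite{BGS} and the references there), and each such speed occurs \cite{GLQW}. Set $\eps=\sqrt{2-c^2}$. When $u=\varrho e^{i\varphi}$ has no zero, we describe it in slow variables by
\begin{equation}\label{slow}
N(x,y)=\frac6{\eps^2}(1-\varrho^2)\Big(\frac x\eps,\frac{\sqrt2y}{\eps^2}\Big),\qquad
\Theta(x,y)=\frac{6\sqrt2}\eps\,\varphi\Big(\frac x\eps,\frac{\sqrt2y}{\eps^2}\Big).
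\end{equation}
We identify $(x,y)$ with $z=x+iy$. The formal computations of Jones and Roberts \cite{JR} predict that, as $\eps\to0$, the function $N$ approaches a solution to
\begin{equation}\label{SW}\tag{SW}
\partial_x^4w-\Delta w+\tfrac12\partial_x^2(w^2)=0,
\end{equation}
the equation for the waves of speed one of the Kadomtsev-Petviashvili equation (KP I). We call \emph{solitary wave} a non-zero, smooth, real solution to \eqref{SW} which is bounded by a negative power of $|z|$ at infinity. The simplest one is the lump
$$W=12\,\partial_x^2\log(3+|z|^2)=24\,\frac{3-x^2+y^2}{(3+x^2+y^2)^2}.$$

B\'ethuel, Gravejat and Saut \cite[Theorem 2]{BGS} justified the prediction for the minimizers of $E$ at fixed small momentum. Along a subsequence, $N$ tends to a ground state of (KP I) in every space $W^{k,p}(\R^2)$ with $p>1$. Chiron and Mari\c s \cite{CM} extended this theorem to other nonlinearities and to dimension three. The limit equation is now much better understood. Liu and Wei \cite{LW} proved that $W$ is non-degenerate. Liu, Wei and Yang \cite{LWY1} proved that every solitary wave is $12\,\partial_x^2\log\tau$ for a polynomial $\tau$ of degree $k(k+1)$. As a consequence,
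\begin{equation}\label{mass}
\int_{\R^2}w^2=m\mu,\qquad\text{where }\mu=96\pi\text{ and }m=\frac{k(k+1)}2,
\end{equation}
and $W$ is the only ground state up to translations. We call the triangular number $m$ the \emph{mass} of $w$, and $\theta=12\,\partial_x\log\tau$ its \emph{potential}. Conversely, travelling waves were constructed near $W$ in \cite{LWWY}, and near the even solitary wave of mass $3$ in \cite{LWY2}. Such excited branches had been found numerically by Chiron and Scheid \cite{CS}.

These works deal with minimizers, or with waves built near a given solitary wave. We consider instead all the waves whose energy has the size dictated by \eqref{slow}, that is, for which the \emph{level}
$$\m(u)=\frac{3E(u)}{4\sqrt2\,\pi\,\eps}$$
stays bounded. The normalization gives level one to the lump. The natural extension of \cite[Theorem 2]{BGS} would state that such waves converge, up to translations and subsequences, to a solitary wave. In particular, their level would tend to a triangular number. Our first result shows how much of this statement holds in general.

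\begin{theorem}\label{thm1}
Let $(u_n)$ be travelling waves with speeds $c_n\to\sqrt2$ and $\sup_n\m(u_n)<+\infty$. Then $u_n$ has no zero for $n$ large, and the following holds along a subsequence.

i) There exist $J\geq1$ solitary waves $w^j$, with potentials $\theta^j$ and masses $m_j$, and points $z_n^j$ whose mutual distances tend to $+\infty$, such that
$$N_n-\sum_{j=1}^Jw^j(\cdot-z_n^j)\to0\quad\text{and}\quad\nabla\Theta_n-\sum_{j=1}^J\nabla\theta^j(\cdot-z_n^j)\to0\quad\text{in }W^{k,p}(\R^2),$$
for all $k\in\N$ and $1<p\leq+\infty$.

ii) The level $\m(u_n)$ tends to the integer $m_1+\dots+m_J$. If this integer is less than $9$, then it equals $1$, $3$ or $6$.
\end{theorem}

Minimality may thus be replaced by an explicit bound on the energy.

\begin{cor}\label{cor1}
Let $(u_n)$ be travelling waves with $c_n\to\sqrt2$ and $\limsup\m(u_n)<3$, translated so that $|u_n|$ is minimal at the origin. Then the whole sequences $(N_n)$ and $(\partial_x\Theta_n)$ tend to $W$ in $W^{k,p}(\R^2)$, for all $k\in\N$ and $1<p\leq+\infty$.
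\end{cor}

The minimizers of small momentum $\mathfrak p$ fall within Corollary \ref{cor1}. Indeed, by \cite[Section 3.2]{BGS} they satisfy $E\leq\sqrt2\,\mathfrak p$ and $\eps\geq9\mathfrak p/\boS_{KP}$, where $\boS_{KP}=32\pi$ is the action of a ground state, so that $\m\leq8/3$. The branch of \cite{LWY2} shows that the constant $3$ is optimal (see Remark \ref{three}).

Our main result is that the natural extension is false, and that the constant $9$ in Theorem \ref{thm1} is optimal too. Set $\omega=e^{2i\pi/3}$.

\begin{theorem}\label{thm2}
For every sufficiently small $\eps>0$, there exists a travelling wave $u_\eps$ of speed $\sqrt{2-\eps^2}$, without zeros, such that, as $\eps\to0$, we have $\m(u_\eps)\to9$ and
$$N_\eps-\sum_{j,l\in\{-1,0,1\}}W\Big(\cdot-\eps^{-\frac34}A_\eps\,\omega^j-\eps^{-\frac14}B_{j,\eps}\,\omega^l\Big)\to0\quad\text{in }W^{k,p}(\R^2),$$
for all $k\in\N$ and $1<p\leq+\infty$. The complex numbers $A_\eps$ and $B_{j,\eps}$ have non-zero limits.
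\end{theorem}

The nine lumps form three equilateral triangles, which sit at the vertices of a much larger one. No sequence of translates of $N_\eps$ converges in $L^2(\R^2)$ as $\eps\to0$. Moreover, by \eqref{mass}, no solitary wave has mass $9$.

\begin{remark}
We do not determine the full set of limit levels. Nor do we decide whether splitting may occur at the triangular levels $3$ and $6$.
\end{remark}

\subsection{Some elements in the proofs}

As in \cite{BGS}, the proof of Theorem \ref{thm1} starts with Sobolev bounds obtained from a convolution equation. Here they have to follow from the bound on the level alone. They lead to a decomposition into profiles. For speeds away from $\sqrt2$, such a decomposition is proved in \cite{GLQW}. Statement ii) requires more, since a sum of any number of distant lumps is an approximate solution. We show that, at each length scale, the groups of profiles have positions $\zeta_l$ and masses $M_l$ such that
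\begin{equation}\label{balance}
\sum_{l'\neq l}\frac{M_{l'}}{(\zeta_l-\zeta_{l'})^3}=0\quad\text{for all }l.
\end{equation}
For unit masses, this is the locus of Airault, McKean and Moser \cite{AMM}. Its role in the interaction of lumps is known from \cite{GPS,LWY2}. We exclude the totals $2$, $4$, $5$, $7$ and $8$ by a monodromy argument in the spirit of \cite{DG}, and by a $3$-adic computation.

The conditions \eqref{balance} do allow three masses $3$ on an equilateral triangle, and this is the origin of Theorem \ref{thm2}. There is an explicit family of solitary waves $w_b$ of mass $3$, indexed by $b\in\C$ \cite{GPS,LWY2}. For $b$ large, $w_b$ is a cluster of three lumps located near the cube roots of $b$. We place three clusters at mutual distances of order $R$. Their interaction of order $R^{-2}$ vanishes, and three terms remain in the action. Two come from (KP I), and have sizes $R^{-4}$ and $|b|R^{-5}$. The third one, of size $\eps^2|b|^{-4/3}$, is the first correction brought by (GP). They are comparable when $|b|\sim R\sim\eps^{-3/4}$. We compute them, find a critical point of their sum with non-zero index, and conclude by a Lyapunov-Schmidt reduction and a degree argument.

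\subsection{Outline of the paper}

Section \ref{sKP} collects facts on solitary waves. Section \ref{sSlow} contains the rescaled equations and the uniform estimates. Theorem \ref{thm1} is proved in Section \ref{sConv}. Section \ref{sCluster} analyses the clusters $w_b$, and Theorem \ref{thm2} is proved in Section \ref{sSplit}.

Integrals are over $\R^2$ unless stated otherwise. The letters $K$ and $\kappa$ denote large and small positive constants. We write $\langle z\rangle=1+|z|$, and $\partial_e=e\cdot\nabla$ for $e\in\C=\R^2$.

\section{Some properties of the solitary waves of (KP I)}\label{sKP}

\subsection{Classification and non-degeneracy}

We use the following results, whose unknown $u$ is our $w/6$.

\begin{known}[\cite{LWY1,LW}]\label{LWY}
i) Every solitary wave is of the form $12\,\partial_x^2\log\tau$, where $\tau$ is a polynomial whose part of highest degree is $|z|^{k(k+1)}$ for some $k\geq1$. If $k=1$, it is a translate of $W$.

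ii) Let $\boL v=\partial_x^4v-\Delta v+\partial_x^2(Wv)$. If $v$ is smooth, tends to $0$ at infinity and satisfies $\boL v=0$, then $v=\partial_eW$ for some $e\in\C$.
\end{known}

For a function $\theta$, with $w=\theta_x$, we define
\begin{align*}
I_0(\theta)&=\int\Big(\frac12|\nabla\theta|^2+\frac12w_x^2-\frac16w^3\Big),\\
I_1(\theta)&=\int\Big(\frac12\big(w_y^2-w_x^2-w_{xx}^2+ww_x^2\big)-\frac16w\theta_y^2+\frac1{12}w^3-\frac1{72}w^4\Big).
\end{align*}
The first functional is the action of (KP I). The second one will be the correction due to (GP). We also set $\boJ(w)=-w_{xx}^2+\frac{11}6ww_x^2-\frac18w^4$.

\begin{lemma}\label{identities}
A solitary wave $w$ with potential $\theta$ satisfies $\Delta\theta=w_{xxx}+ww_x$, identity \eqref{mass}, and
$$\int w_x^2=\frac23m\mu,\qquad\int w^3=4m\mu,\qquad I_0(\theta)=\frac{m\mu}3,\qquad I_1(\theta)=\frac{m\mu}3+\int\boJ(w).$$
\end{lemma}

\begin{proof}
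Since $w$ is smooth, $\tau$ has no zero. Let $f=12\log\tau$, so that $|\partial^\alpha f|\leq K\langle z\rangle^{-|\alpha|}$ for $\alpha\neq0$. By \eqref{SW}, the function $\Delta f-w_{xx}-w^2/2$ is affine in $x$. It tends to $0$ at infinity, so it vanishes. Differentiating gives the equation for $\theta$, and integrating gives $\frac12\int w^2=24\pi k(k+1)$. The multipliers $\theta$, $x\theta_x$ and $y\theta_y$ then yield $\int\theta_y^2=m\mu/3$ and the first three formulae. The multipliers $w_x$ and $\theta w$ yield
\begin{equation}\label{extra}
\int w_y^2=\int\big(ww_x^2-w_{xx}^2-w_x^2\big),\qquad\int w\theta_y^2=\int\Big(\frac23w^4-5ww_x^2-w^3\Big).
\end{equation}
The last formula follows by substitution.
\end{proof}

\subsection{The lump on a constant background}

For $\sigma>0$, set $\theta^\sigma=\sqrt\sigma\,\theta(\sqrt\sigma x,\sigma y)$ and $w^\sigma=\partial_x\theta^\sigma=\sigma w(\sqrt\sigma x,\sigma y)$. Let $\theta_W$ be the potential of $W$. For $\lambda<1$, the function
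$$\lambda+W^{1-\lambda}=W+\lambda\Lambda_1+\lambda^2\Lambda_2+O(\lambda^3)$$
solves \eqref{SW}. Hence $\boL\Lambda_1=0$ and $\boL\Lambda_2=-\frac12\partial_x^2(\Lambda_1^2)$. The functions $\Lambda_1-1$ and $\Lambda_2$ are even, and are $O(\langle z\rangle^{-2})$.

\begin{lemma}\label{background}
Write $\boJ(\lambda+W^{1-\lambda})=\boJ(W)+\lambda\boJ_1+\lambda^2\boJ_2+O(\lambda^3)$. Then $\int\boJ_1=-\frac29\mu$ and $\int\boJ_2=0$.
\end{lemma}

\begin{proof}
For $z=\sqrt{3s}\,e^{i\phi}$, we have
$$W=8\,\frac{1-s\cos2\phi}{(1+s)^2},\qquad\nabla W=-\frac{16\sqrt s}{\sqrt3\,(1+s)^3}\big(3\cos\phi-s\cos3\phi,\ \sin\phi-s\sin3\phi\big).$$
Beta integrals give $\int W^4=\frac{112}5\mu$, $\int WW_x^2=\frac{32}{15}\mu$ and $\int W_y^2=\frac2{15}\mu$. By \eqref{extra}, $\int W_{xx}^2=\frac43\mu$, so that $\int\boJ(W)=-\frac29\mu$. Next,
$$\boJ(\lambda+w)=\boJ(w)+\lambda\Big(\frac{11}6w_x^2-\frac12w^3\Big)-\frac34\lambda^2w^2+O(\lambda^3).$$
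For $w=W^\sigma$ and $\sigma=1-\lambda$, the integral of the first three terms is
$$\mu\Big(-\frac29\sigma^{\frac52}-\frac79\lambda\sigma^{\frac32}-\frac34\lambda^2\sigma^{\frac12}\Big)=-\frac29\mu-\frac29\mu\lambda+O(\lambda^3).\qedhere$$
\end{proof}

\section{\eqref{TWc} in the slow variables}\label{sSlow}

\subsection{The action and the equations}

Set $\delta=\eps^2/2$, $\gamma=\sqrt{1-\delta}$, $\nabla_\delta=(\partial_x,\sqrt\delta\,\partial_y)$ and $\Delta_\delta=\nabla_\delta\cdot\nabla_\delta$. We now regard $\varrho^2=1-\delta N/3$ as a function of the slow variables. For maps without zeros, \eqref{TWc} is the Euler-Lagrange equation of $E-\frac c2\int(1-\varrho^2)\partial_1\varphi$. By \eqref{slow}, this action is $\sqrt2\,\eps^3/144$ times
\begin{equation}\label{Idelta}
\mathcal I_\delta(N,\Theta)=\int\bigg(\frac{(N-\gamma\Theta_x)^2}{2\delta}+\frac12|\nabla\Theta|^2+\frac{|\nabla_\delta N|^2}{2\varrho^2}-\frac16N|\nabla_\delta\Theta|^2\bigg),
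\end{equation}
and the level is
\begin{equation}\label{level}
\m(u)=\frac1{2\mu}\int\Big(N^2+\varrho^2|\nabla_\delta\Theta|^2+\frac\delta{\varrho^2}|\nabla_\delta N|^2\Big).
\end{equation}
We multiply the equation for $N$ by $\varrho^2$, and introduce
$$Q_1=\frac13N(N-\gamma\Theta_x)+\frac{\varrho^2}6|\nabla_\delta\Theta|^2+\frac{\delta|\nabla_\delta N|^2}{6\varrho^2},\qquad Q_2=\frac13N\nabla_\delta\Theta.$$
The Euler-Lagrange equations become
\begin{equation}\label{EL}
N-\gamma\Theta_x=\delta(\Delta_\delta N+Q_1),\qquad\Delta\Theta=\gamma\,\partial_x(\Delta_\delta N+Q_1)+\nabla_\delta\cdot Q_2.
\end{equation}
Since $\delta\Delta+\gamma^2\partial_x^2=\Delta_\delta$, they imply
\begin{align}
\Delta_\delta\Theta&=\gamma N_x+\delta\,\nabla_\delta\cdot Q_2,\label{eqphase}\\
(\Delta-\Delta_\delta^2)N&=\Delta_\delta Q_1+\gamma\,\partial_x\nabla_\delta\cdot Q_2,\label{eqN}\\
(\Delta-\Delta_\delta^2)\Theta&=\gamma\,\partial_xQ_1+(1-\delta\Delta_\delta)\nabla_\delta\cdot Q_2.\label{eqTheta}
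\end{align}

\subsection{Sobolev bounds}

We use two facts recalled in \cite[Section 3.1]{BGS}. Travelling waves are bounded in each space $C^k(\R^2)$ by a universal constant. Moreover, $1-|u|^2$ and $\nabla u$ belong to $W^{k,p}(\R^2)$ for all $k$ and all $p>1$.

\begin{prop}\label{Sobolev}
Under the assumptions of Theorem \ref{thm1}, $u_n$ has no zero for $n$ large. The functions $V_n=(N_n,\nabla\Theta_n)$ are bounded in $W^{k,p}(\R^2)$ for all $k\in\N$ and $1<p\leq+\infty$, and $\|N_n\|_{L^\infty}\geq\kappa$.
\end{prop}

\begin{proof}
We omit the index $n$. Since $E(u)\to0$, the $C^k$ bounds show that $1-|u|^2$ and $\nabla u$ tend uniformly to $0$. Hence $u$ has no zero, and $X=(N,\nabla_\delta\Theta,\sqrt\delta\,\nabla_\delta N)$ satisfies $\|\delta X\|_{L^\infty}\to0$. By \eqref{level}, $X$ is bounded in $L^2$. We also have $|Q_1|+|Q_2|\leq K|X|^2$.

Let $1<p<+\infty$. By a linear change of variables, the $L^p$ norms of the operators $\nabla_\delta\nabla_\delta\Delta_\delta^{-1}$ and $\sqrt\delta\,\nabla_\delta(1-\delta\Delta_\delta)^{-1}$ do not depend on $\delta$. Equation \eqref{eqphase} and the first equation in \eqref{EL} thus give $\|X\|_{L^p}\leq K\|N\|_{L^p}+K\|\delta X\|_{L^\infty}\|X\|_{L^p}$. For $n$ large,
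\begin{equation}\label{XN}
\|X\|_{L^p}\leq K(p)\|N\|_{L^p}.
\end{equation}

Let $h=\xi_1^2+\delta\xi_2^2$. Equation \eqref{eqN} expresses $N$ in terms of $Q_1$ and $Q_2$ through multipliers bounded by
$$\frac h{|\xi|^2+h^2}\leq\min\Big\{1,\frac1h,\frac1{2|\xi|}\Big\}\leq\frac K{1+\xi_1^2+|\xi_2|}.$$
The last function is in $L^s$ for all $s>3/2$. We apply the Hausdorff-Young inequality and \eqref{XN} repeatedly. The $Q_i$ are bounded in $L^1$, so $\widehat N$ is bounded in $L^{8/5}$, and $X$ in $L^{8/3}$. Then the $\widehat{Q_i}$ are bounded in $L^4$, so $\widehat N$ is bounded in $L^{4/3}$, and $X$ in $L^4$. Then the $Q_i$ are bounded in $L^2$, and $\widehat N$ in $L^1$. Hence $X$ is bounded in $L^p$ for $2\leq p<+\infty$, and the $Q_i$ are bounded in $L^p$ for $1\leq p<+\infty$.

The multipliers remain uniformly bounded after multiplication by $\xi_j$. Since $\delta|\xi|^2\leq h$, they also do after multiplication by $\sqrt\delta\,\xi_j(\xi_1,\sqrt\delta\,\xi_2)$. Each is a sum of monomials divided by a polynomial in $\xi_1^2,\xi_2^2$ with non-negative coefficients. The operators $\xi_1\partial_{\xi_1}$ and $\xi_2\partial_{\xi_2}$ therefore preserve these bounds. By Lizorkin's theorem (see \cite[Theorem 5.1]{BGS}), all these multipliers act on $L^p$, $1<p<+\infty$, uniformly in $\delta$.

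Assume that the $Q_i$ are bounded in $W^{k,p}$ for all $1<p<+\infty$. Then $N$ and $\sqrt\delta\,\nabla_\delta N$ are bounded in $W^{k+1,p}$. So is $\nabla_\delta\Theta$: we differentiate \eqref{eqphase} successively, and absorb the term $\delta N\partial^\alpha\nabla_\delta\Theta$ of highest order as above. The $Q_i$ are then bounded in $W^{k+1,p}$, and we may iterate. The bounds on $\Theta_y$ follow from the second equation in \eqref{EL}, and the case $p=+\infty$ from the Sobolev embedding. Finally,
$$\|N\|_{L^2}\leq K\|X\|_{L^4}^2\leq K\|N\|_{L^\infty}\|N\|_{L^2},$$
and $N\neq0$ by \eqref{XN}.
\end{proof}

\subsection{Decay of the kernels}

\begin{lemma}\label{kernel}
For $0\leq\delta\leq1$, let $\boK_{ij}$ be the kernel of the multiplier $\xi_i\xi_j/(|\xi|^2+h^2)$. Uniformly in $\delta$, we have $|\partial^\alpha\boK_{ij}(z)|\leq K|z|^{-2-|\alpha|}$ for $|z|\geq1$, and $\rho^2\boK_{ij}(\rho\,\cdot)\to\frac1{2\pi}\partial_i\partial_j\log|z|$ locally uniformly on $\R^2\setminus\{0\}$, as $\rho\to+\infty$.
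\end{lemma}

\begin{proof}
For $\rho\geq1$, the kernel $\rho^2\boK_{ij}(\rho\,\cdot)$ has the symbol $\xi_i\xi_j/P$, where $P=|\xi|^2+\rho^{-2}h^2$. For $|\alpha|\leq4$, we have $\rho^{-2}|\partial^\alpha(h^2)|\leq K\rho^{-2}h^{2-|\alpha|/2}\leq KP^{1-|\alpha|/4}$. Hence $|\partial^\alpha P|\leq K|\xi|^{-|\alpha|/2}P$ for $|\xi|\geq1$ and all $\alpha$. The symbol is thus bounded by $1$, and its derivatives of order $\alpha$ are $O(|\xi|^{-|\alpha|/2})$ for $|\xi|\geq1$. Integrating by parts in the high frequencies, we see that all the derivatives of $\rho^2\boK_{ij}(\rho\,\cdot)$ are bounded away from the origin, uniformly in $\rho$ and $\delta$. Both statements follow, since the symbol tends to $\xi_i\xi_j/|\xi|^2$.
\end{proof}

\section{Convergence towards sums of solitary waves}\label{sConv}

In this section, $(u_n)$ is as in Theorem \ref{thm1}, and we extract subsequences freely.

\subsection{Decomposition into profiles}

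By Proposition \ref{Sobolev} and \eqref{EL}, any sequence of translates of $V_n$ has a limit $(w,\nabla\theta)$ in $C^\infty_{\rm loc}$. This limit lies in all the spaces $W^{k,p}$, $p>1$, and satisfies $w=\theta_x$ and $\Delta\theta=w_{xxx}+ww_x$. If it is not zero, then $w\neq0$, since $\theta_y\in L^2$. Moreover $w$ solves \eqref{SW}. Since $\xi_1^2/(|\xi|^2+\xi_1^4)$ is in $L^2$, we have $\|w\|_{L^2}\leq K\|w\|_{L^2}^2$, so that $\|w\|_{L^2}\geq\kappa$.

We select non-zero limits $V^j=(w^j,\nabla\theta^j)$ and centres $z_n^j$ inductively. If $V_n-\sum_jV^j(\cdot-z_n^j)$ does not tend uniformly to $0$, we choose new centres at which it stays away from $0$. They move away from the previous ones, and give a new non-zero limit. This happens at least once, since $\|N_n\|_{L^\infty}\geq\kappa$. It happens finitely many times, since $\sum_j\|w^j\|_{L^2}^2\leq\liminf\|N_n\|_{L^2}^2$. By interpolation with Proposition \ref{Sobolev},
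\begin{equation}\label{decomp}
V_n-\sum_{j=1}^JV^j(\cdot-z_n^j)\to0\quad\text{in }W^{k,p},\qquad k\in\N,\ 1<p\leq+\infty.
\end{equation}

Let $\Omega_\rho$ be the set of points at distance more than $\rho$ from all the $z_n^j$.

\begin{lemma}\label{decay}
For $n$ large and $\rho\geq1$, we have $\|V_n\|_{L^2(\Omega_\rho)}\leq K\rho^{-1}$, $\|V_n\|_{L^\infty(\Omega_\rho)}\leq K\rho^{-3/4}$, and $\|\nabla V_n\|_{H^1(\Omega_\rho)}\leq K\rho^{-3/2}$.
\end{lemma}

\begin{proof}
By \eqref{eqN} and \eqref{eqTheta}, we have $V_n=\boK\star Q$, where $Q=(Q_1,Q_2,\delta\Delta_\delta Q_2)$ and the entries of $\boK$ are combinations of the $\boK_{ij}$ with bounded coefficients. The function $Q$ is bounded in $L^1$. Set $a(\rho)=\|V_n\|_{L^2(\Omega_\rho)}$. By interpolation with Proposition \ref{Sobolev}, each derivative of $V_n$ is $O(a(\rho)^{3/4})$ in $L^2\cap L^\infty(\Omega_{2\rho})$. Let $\chi$ be a cut-off function with uniformly bounded derivatives, equal to $1$ on $\Omega_{3\rho}$ and supported in $\Omega_{2\rho}$. We write
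\begin{equation}\label{split}
V_n=\boK\star(\chi Q)+\boK\star((1-\chi)Q).
\end{equation}
The first term is $O(a(\rho)^{3/2})$ in $H^2$, since the symbols are bounded. Applying Lemma \ref{kernel} and Young's inequality to the second one, we obtain
$$\|\partial^\alpha V_n\|_{L^2(\Omega_{4\rho})}\leq Ka(\rho)^{\frac32}+K\rho^{-1-|\alpha|},\qquad|\alpha|\leq2.$$
By \eqref{decomp}, there is $\rho_0$ such that $Ka(\rho_0)^{1/2}\leq1/8$ for all large $n$. Then $a(4\rho)\leq a(\rho)/8+K/\rho$ for $\rho\geq\rho_0$, so that $a(\rho)\leq K/\rho$. The other two bounds follow.
\end{proof}

In particular $|w^j|\leq K\langle z\rangle^{-3/4}$, so that $w^j$ is a solitary wave. The difference between $\theta^j$ and the potential of $w^j$ depends only on $y$ and has its gradient in $L^2$, so it is constant. This proves statement i) of Theorem \ref{thm1}. By \eqref{level} and \eqref{decomp}, we also have $\m(u_n)\to m_1+\dots+m_J$.

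\subsection{The balancing conditions}

\begin{prop}\label{propbalance}
Let $\rho_n\to+\infty$, and let $z_n$ be one of the sequences $z_n^j$. Assume that each sequence $(z_n^j-z_n)/\rho_n$ either converges or tends to infinity. Let $\zeta_1,\dots,\zeta_L$ be the distinct finite limits, and let $M_l$ be the total mass of the profiles with limit $\zeta_l$. Then \eqref{balance} holds.
\end{prop}

\begin{proof}
We first claim that
\begin{equation}\label{far}
\rho_n^2\,\nabla\Theta_n(z_n+\rho_n\,\cdot)\to\nabla H\quad\text{in }L^2_{\rm loc}(\C\setminus\{\zeta_l\}),\qquad H=24\sum_l\Re\frac{M_l}{z-\zeta_l}.
\end{equation}
We use \eqref{split} with $\rho=\kappa\rho_n$. After rescaling, the first term is $O(\rho_n^{-1/2})$ in $L^2$. By \eqref{decomp}, $(1-\chi)Q$ is, up to $o(1)$ in $L^1$, the sum of the translates of the corresponding expressions for the profiles. These are $Q_1=(w^j)^2/6$ and $Q_2=((w^j)^2/3,0)$. In view of \eqref{eqTheta} and Lemma \ref{kernel}, a profile with limit $\zeta_l$ contributes $\frac{m_j\mu}{4\pi}\nabla\partial_x\log|z-\zeta_l|$. The other profiles contribute nothing. This proves \eqref{far}.

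Let $\ell$ be the integrand in \eqref{Idelta}. Testing the Euler-Lagrange equations with $\chi\,\partial_e(N,\Theta)$, for $\chi\in C_c^\infty$, gives
$$\int\Big(\ell\,\partial_e\chi-\partial_e\Theta\,\frac{\partial\ell}{\partial\nabla\Theta}\cdot\nabla\chi-\partial_eN\,\frac{\partial\ell}{\partial\nabla N}\cdot\nabla\chi\Big)=0.$$
We take $\chi=\chi_0((\cdot-z_n)/\rho_n)$, where $\chi_0=1$ near $\zeta_l$ and $\chi_0=0$ near the other limits. By Lemma \ref{decay} and \eqref{EL}, the functions $\nabla N$, $N\nabla\Theta$ and $(N-\gamma\Theta_x)/\delta$ are $O(\rho_n^{-3/2})$ in $L^2$ on the support of $\nabla\chi$. We multiply by $\rho_n^3$ and use \eqref{far} to obtain
$$\int\Big(\frac12|\nabla H|^2\partial_e\chi_0-\partial_eH\,\nabla H\cdot\nabla\chi_0\Big)=0\quad\text{for all }e.$$
This means that $\int(\partial_zH)^2\,\partial_{\bar z}\chi_0=0$, so the meromorphic function $(\partial_zH)^2$ has no residue at $\zeta_l$. This is \eqref{balance}.
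\end{proof}

\begin{lemma}\label{algebra}
If distinct points $\zeta_l$ and masses $M_l\in\{1,3,6\}$ satisfy \eqref{balance}, and if $M=\sum M_l\leq8$, then $M\in\{1,3,6\}$.
\end{lemma}

\begin{proof}
Assume first that at most one mass differs from $1$. Consider the Fuchsian equation
$$\psi''=\sum_l\frac{2M_l}{(z-\zeta_l)^2}\,\psi.$$
At a point of mass $k(k+1)/2$, the exponents are $-k$ and $k+1$. At a point of mass $1$, write the potential as $2(z-\zeta_l)^{-2}+\sum_iv_i(z-\zeta_l)^i$. The series $\sum_kc_k(z-\zeta_l)^{k-1}$ is a solution when $k(k-3)c_k=\sum_iv_ic_{k-2-i}$. The only obstruction, at $k=3$, is $v_1$, and it vanishes by \eqref{balance}. The monodromy at such a point is therefore trivial. The monodromy at infinity is then the inverse of that at the remaining point, if there is one, so its eigenvalues equal $1$. Hence the exponents at infinity, which solve $\nu(\nu-1)=2M$, are integers, and $M$ is triangular.

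It remains to exclude the masses $(3,3,1)$ and $(3,3,1,1)$. By affine invariance, we may place the masses $3$ at $\pm1$. In the first case, the third point $u$ satisfies $(1-u)^3=(1+u)^3=-8/3$. The first equality forces $u(u^2+3)=0$. Then $(1+u)^3\in\{1,-8\}$, which is a contradiction.

In the second case, let $u$ and $v$ be the other points, and set $s=u+v$ and $q=1+uv$. The conditions at $\pm1$ are $(1\mp u)^{-3}+(1\mp v)^{-3}=-3/8$. Clearing denominators, and then adding and subtracting, we get
$$3q^3-48q+64+(9q+24)s^2=0,\qquad s\,(11s^2+9q^2-24q+48)=0.$$
So either $s=0$ and $3q^3-48q+64=0$, or $11s^2=-9q^2+24q-48$ and $3q^3+24q+28=0$. In particular, $u$ and $v$ are algebraic. Let $\mathrm{val}$ be an extension of the $3$-adic valuation to the algebraic numbers. In both cases $\mathrm{val}(q)=-1/3$ and $\mathrm{val}(s)>0$. Hence $\mathrm{val}(uv)=-1/3$, and $u$, $v$ and $u-v$ all have valuation $-1/6$. The condition at $u$ reads
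$$\frac{6u(u^2+3)}{(u^2-1)^3}=-\frac1{(u-v)^3}.$$
The left-hand side has valuation $3/2$ and the right-hand side has valuation $1/2$, which is a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{thm1} and Corollary \ref{cor1}}

\begin{proof}[End of the proof of Theorem \ref{thm1}]
Call a non-empty set of indices a \emph{group} if the diameter of its centres is negligible with respect to their distance to the other centres. Singletons are groups, and so is $\{1,\dots,J\}$. We show by induction on the cardinality that a group of total mass at most $8$ has mass $1$, $3$ or $6$. For singletons, this is \eqref{mass}. For a larger group, we apply Proposition \ref{propbalance}, with $z_n$ one of its centres and $\rho_n$ its diameter. The finite limits come exactly from this group, and $L\geq2$. The indices with a given limit form a smaller group, so that $M_l\in\{1,3,6\}$. Lemma \ref{algebra} completes the induction.
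\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Theorem \ref{thm1} applies to any subsequence, and the limit level can only be $1$. Hence $J=1$, and $w^1$ is a translate of $W$. The function $W$ is maximal only at the origin, so the limit is $W$ for every subsequence.
\end{proof}

\section{Clusters of three lumps}\label{sCluster}

For $b\in\C$, let
$$\tau_b=|z^3+2z-3\bar z-b|^2+27|z|^4+162|z|^2-288\Re z^2+1875.$$
This is the polynomial $h_{A,B}$ of \cite{LWY2}, with $b=-(B+iA)/2$. It goes back to \cite{GPS}. The function $w_b=12\,\partial_x^2\log\tau_b$ is a solitary wave of mass $3$. We denote its potential by $\theta_b$.

In this section, $t=|b|^{-1/3}$ is small, $a$ runs over the three cube roots of $b$, and $d(z)=1+\min_a|z-a|$. We set
\begin{equation}\label{defg}
\lambda_a=-8\Re a^{-2},\qquad g(b)=|b|^{-\frac43}\big(1+2\cos(2\arg b)\big).
\end{equation}

\subsection{Expansion near a lump}

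Let $\boS_k$ be the space of the functions $P(\zeta)/(3+|\zeta|^2)^l$, where $P$ is a polynomial of degree at most $2l+k$ such that $P(-\zeta)=(-1)^kP(\zeta)$. At infinity, such a function has an expansion in homogeneous terms of degrees $k,k-2,\dots$ If the first term vanishes, the function belongs to $\boS_{k-2}$.

\begin{lemma}\label{local}
There exist points $z_a=a+O(t)$ such that, on the disc $D_a=\{z_a+\zeta:|\zeta|\leq\kappa/t\}$,
\begin{equation}\label{inner}
w_b(z_a+\zeta)=W+\lambda_a\Lambda_1+\lambda_a^2\Lambda_2+t^4E_a+O(t^5\langle\zeta\rangle^3),
\end{equation}
where $E_a\in\boS_2$ depends only, and smoothly, on $\arg a$, and
\begin{equation}\label{sumE}
t^4\sum_aE_a=24\,g(b)\,\Lambda_1.
\end{equation}
The odd part of $\nabla\theta_b(z_a+\cdot)$ is $O(t^3\langle\zeta\rangle)$ on this disc. Both remainders gain a factor $\langle\zeta\rangle^{-1}$ with each derivative in $\zeta$, and keep their size under $t\partial_t$ and $\partial_{\arg a}$.
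\end{lemma}

\begin{proof}
Fix $\arg a$, and let $z_a=a+tc_1+t^3c_3$, with $c_1$ and $c_3$ to be chosen. By inspection,
$$\frac{t^4}9\,\tau_b(z_a+\zeta)=(3+|\zeta|^2)\Big(1+\sum_{k\geq1}t^kS_k(\zeta)\Big),$$
where the sum is finite and $S_k\in\boS_k$. On $D_a$, we thus have a convergent expansion
\begin{equation}\label{series}
\log\frac{t^4\tau_b(z_a+\zeta)}9=\log(3+|\zeta|^2)+\sum_{k\geq1}t^k\ell_k(\zeta),\qquad\ell_k\in\boS_k.
\end{equation}
Its remainder after the term $k-1$ is $O((t\langle\zeta\rangle)^k)$, and may be differentiated as stated. The functions $W_k=12\,\partial_x^2\ell_k\in\boS_{k-2}$ satisfy
$$\boL W_k=-\frac12\,\partial_x^2\sum_{0<i<k}W_iW_{k-i}.$$

We now determine their behaviour at infinity. When $t|\zeta|$ and $|\zeta|^{-2}$ are small, the sum in \eqref{series} is a convergent double series in these two quantities. The first two homogeneous terms of the $\ell_k$ may therefore be read from the expansion of $\log\tau_b$ at fixed $u=\zeta/a$. With $z=a(1+u)$, this expansion is
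$$\log\tau_b(z_a+\zeta)=\log|z^3-b|^2+\Big[2\Re\frac{2z-3\bar z}{z^3-b}+3\Big|\frac{3z^2}{z^3-b}\Big|^2+t\,\partial_{c_1}\log|z^3-b|^2\Big]+O(t^4).$$
Here
\begin{gather*}
\log\frac{z^3-b}{3a^3u}=u-\frac{u^2}6+\frac{u^4}{36}+\dots,\\
\frac{3a^3}{z^3-b}=\frac1u-1+\frac{2u}3-\frac{u^2}3+\dots,\qquad\frac{3az^2}{z^3-b}=\frac1u+1-\frac u3+\frac{u^3}9+\dots
\end{gather*}
The first formula shows that the leading terms of $t^2W_2$, $t^3W_3$ and $t^4W_4$ are $\lambda_a$, $0$ and $8\Re(\zeta^2/a^4)$. In particular, $W_3\in\boS_{-1}$. The second term of $t^4\ell_4$ is the part of degree $2$ of the bracket. It does not involve $c_1$, since the first formula has no cubic term, and it equals
$$\frac{|\zeta|^2}{3|a|^4}+\frac23\Re\frac{\bar a\,\zeta^2}{a^5}+\Re\bigg(\frac1{a^4}\Big(\frac{2\zeta^3}{3\bar\zeta}-\frac43|\zeta|^2+\frac49\zeta^2\Big)\bigg).$$
Since $\sum_aa^{-4}=0$, we conclude that $t^4\sum_aW_4$ tends at infinity to $24|a|^{-4}+48\Re(\bar a/a^5)=24\,g(b)$.

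We finally apply Theorem \ref{LWY} ii) four times. First, $W_1$ is a derivative of $W$, and we choose $c_1$ so that $W_1=0$. Then $\boL W_2=\boL W_3=0$. Second, $t^2W_2-\lambda_a\Lambda_1$ is even and tends to $0$ at infinity, so it vanishes. Third, $W_3$ is a derivative of $W$, and we choose $c_3$ so that $W_3=0$. These choices are smooth in $\arg a$. Fourth, $t^4E_a=t^4W_4-\lambda_a^2\Lambda_2$ is even and satisfies $\boL E_a=0$, which gives \eqref{sumE}.

As $W_1=0$, the function $\partial_x\partial_y\ell_1\in\boS_{-1}$ does not depend on $x$, so it vanishes. The odd part of $\nabla\theta_b$ therefore starts with the term $k=3$ of \eqref{series}.
\end{proof}

Outside the discs, we use that $t^6\tau_b(z/t)=|z^3-b/|b||^2+t^2P(z)$, where $P$ is a polynomial of degree $4$ whose coefficients are smooth in $(t,\arg b)$ up to $t=0$. Together with \eqref{series}, this gives on the whole plane
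\begin{equation}\label{global}
|\partial^\alpha\nabla\log\tau_b|+t^{-2}|\partial^\alpha\nabla_b\log\tau_b|\leq Kd^{-1-|\alpha|}.
\end{equation}

\subsection{The correction to the action}

\begin{prop}\label{I1}
We have $I_1(\theta_b)=3I_1(\theta_W)-\frac{16}3\mu\,g(b)+O(|b|^{-5/3})$. The gradient in $b$ of the remainder is $O(|b|^{-8/3})$.
\end{prop}

\begin{proof}
By Lemma \ref{identities}, we have to expand $\int\boJ(w_b)$. On $D_a$, \eqref{inner} gives
$$\boJ(w_b)=\boJ(W)+\lambda_a\boJ_1+\lambda_a^2\boJ_2+t^4\boJ'(W)E_a+O(t^5\langle\zeta\rangle^{-3}).$$
The term of order $t^k$ is $O(t^k\langle\zeta\rangle^{k-8})$. We localize to the discs with smooth cut-off functions of $t\zeta$. The exterior region contributes $O(t^6)$, and so do the tails of the explicit terms. We sum over $a$, and use \eqref{sumE}, $\sum_a\lambda_a=0$ and $\boJ'(W)\Lambda_1=\boJ_1$. Lemma \ref{background} then gives
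$$\int\boJ(w_b)=3\int\boJ(W)-\frac29\mu\cdot24\,g(b)+O(t^5).$$
All the error terms keep their size under $t\partial_t$ and $\partial_{\arg b}$.
\end{proof}

\subsection{Moving one lump of a cluster}

Set $\vartheta_a=\theta_W^{1-\lambda_a}(\cdot-z_a)$ and $v_a=\partial_x\vartheta_a$. We differentiate the equation of $\vartheta_a$ in a direction $e$, with $|e|\leq1$. For any test function $\vartheta$, this gives
\begin{equation}\label{Ge}
I_0''(\theta_b)[\partial_e\vartheta_a,\vartheta]=-\int G_e\,\vartheta_x,\qquad G_e=(w_b-\lambda_a-v_a)\,\partial_ev_a.
\end{equation}

\begin{lemma}\label{hessian}
We have $|G_e|\leq Kd^{-3}$ and $\|G_e\|_{H^k}\leq Kt^3$ for each $k$. Moreover, for $|e|,|e'|\leq1$,
$$I_0''(\theta_b)[\partial_e\vartheta_a,\partial_{e'}\vartheta_a]=-8\mu\Re\frac{ee'}{a^4}+O(t^5),\qquad I_1'(\theta_b)\,\partial_e\vartheta_a=O(t^3|\log t|).$$
\end{lemma}

\begin{proof}
By \eqref{inner}, we have $|\partial^\alpha(w_b-\lambda_a-v_a)|\leq Kt^4d^{2-|\alpha|}$ on $D_a$. So $G_e$ and its derivatives are $O(t^4d^{-1})$ on $D_a$, and $O((t^2+d^{-2})|z-a|^{-3})$ elsewhere. This gives the first two bounds, as well as $\|G_e\|_{L^1}\leq Kt^3|\log t|$.

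By translation invariance, $\int G_e\,\partial_{e'}w_b=0$. Since $\nabla(w_b-\sum_{a'}v_{a'})=O(t^3)$ uniformly, we obtain
$$-\int G_e\,\partial_{e'}v_a=\sum_{a'\neq a}\int_{D_{a'}}G_e\,\partial_{e'}v_{a'}+O(t^5).$$
On $D_{a'}$, we have $G_e=v_{a'}\partial_ev_a+O(t^5)$ and $\partial_e\partial_{e'}v_a=-144\Re\big(ee'(a'-a)^{-4}\big)+O(t^5d)$. After an integration by parts, each integral equals $72\mu\Re\big(ee'(a'-a)^{-4}\big)+O(t^5)$. It remains to note that $\sum_{a'\neq a}(a'-a)^{-4}=-a^{-4}/9$.

Finally, $I_1'(\theta_b)\partial_e\vartheta_a=\int B\cdot\nabla\partial_e\vartheta_a$, where $B$ is a polynomial without constant term in $\nabla\theta_b$ and its derivatives. The second factor is odd about $z_a$, and is $O(\langle z-a\rangle^{-3})$. The odd part of $B$ is $O(t^3d)$ on $D_a$ by Lemma \ref{local}, and $B=O(d^{-2})$ everywhere. The last estimate follows.
\end{proof}

\section{Travelling waves with nine lumps}\label{sSplit}

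From now on, $r=\delta^{-1/8}$ and $R=r^3$, and the indices $i,j$ run over $\{-1,0,1\}$.

\subsection{Interaction of three clusters}

Let the $\zeta_j\in\C$ be distinct, and let $\beta_j\in\C\setminus\{0\}$ and $P_j\in\R$. These parameters vary in a compact set. We define
$$Z_j=R\zeta_j,\quad b_j=R\beta_j,\quad\sigma_j=1-R^{-2}P_j,\qquad\Theta_j=\theta_{b_j}^{\sigma_j}(\cdot-Z_j),\quad w_j=\partial_x\Theta_j,\quad\Theta^0=\sum_j\Theta_j.$$
Each cluster has a diameter of order $r$. We also set
$$P_j(\zeta)=-72\sum_{i\neq j}\Re\frac1{(\zeta_i-\zeta_j)^2},\qquad\boW_2(\zeta)=108\mu\sum_{i<j}\Re\frac1{(\zeta_i-\zeta_j)^2}.$$

\begin{prop}\label{interaction}
There is a smooth function $\boW_4(\zeta,\beta,P)$ such that
$$I_0(\Theta^0)=3\mu+R^{-2}\boW_2(\zeta)+R^{-4}\big(\boW_4(\zeta,\beta,P)+o(1)\big).$$
The term $o(1)$ tends uniformly to $0$, together with its first derivatives in $\zeta$ and $\beta$. We have $\nabla_P\boW_4=0$ when $P=P(\zeta)$. If moreover $\zeta_j=A\omega^j$, then
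\begin{equation}\label{W4}
\boW_4=-432\mu\Re\frac{\bar A}{A^5}+48\mu\sum_j\Re\frac{\beta_j}{\zeta_j^5}.
\end{equation}
\end{prop}

\begin{proof}
The equation of $\Theta_j$ is
\begin{equation}\label{eqj}
\int\big(\nabla\Theta_j\cdot\nabla\vartheta-\partial_x^2w_j\,\vartheta_x\big)=\int\Big(\frac12w_j^2+\frac{P_j}{R^2}w_j\Big)\vartheta_x.
\end{equation}
We use it with $\vartheta=\Theta_i$ to eliminate the terms $w_j^2w_i$, and obtain
\begin{equation}\label{exact}
I_0(\Theta^0)=\sum_jI_0(\Theta_j)-\sum_{i<j}\int\Big(\nabla\Theta_i\cdot\nabla\Theta_j+\partial_xw_i\,\partial_xw_j-\frac{P_i+P_j}{R^2}w_iw_j\Big)-\int w_{-1}w_0w_1.
\end{equation}
By Lemma \ref{identities} and scaling,
$$I_0(\Theta_j)=\mu\sigma_j^{3/2}+\frac32\mu(1-\sigma_j)\sigma_j^{1/2}=\mu-\frac{3\mu P_j^2}{8R^4}+O(R^{-6}).$$
This number does not depend on $\zeta$ or $\beta$.

Let $F^0=72\log|z|$ and $F^1=\frac12F^0+18\Re(\bar z/z)$. As distributions, $\Delta F^0=\frac32\mu\,\delta_0$ and $\partial_x^2F^0=\Delta F^1$, where $\delta_0$ is the Dirac mass. Up to an additive constant, we write
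$$12\log\tau_{b_j}(R\sqrt{\sigma_j}\,x,R\sigma_jy)=F^0+h_j.$$
The formula for $\tau_b$ shows that $|\partial^\alpha h_j|\leq KR^{-2}|z|^{-|\alpha|}$ for $|z|\geq\kappa$, and that, smoothly on $\C\setminus\{0\}$,
$$R^2h_j\to18P_j\Re\frac{\bar z}z+k_j,\qquad k_j=\frac{324}{|z|^2}+\Re\Big(\frac{48}{z^2}-\frac{72\bar z}{z^3}-\frac{24\beta_j}{z^3}\Big).$$
Moreover $h_j\to0$ in $L^1_{\rm loc}(\C)$, since $\nabla h_j$ is bounded in $L^1_{\rm loc}$ by \eqref{global}. These three properties persist after a derivative in $\beta_j$. For the last one, note that $R|\nabla_b\log\tau_b|$ is bounded by $Kr/d$ for $|z|\leq Kr$, and by $KR|z|^{-3}$ beyond. Hence $\|\nabla_{\beta_j}h_j\|_{L^1}\leq Kr^2/R^2$.

Let $F_j=(F^0+h_j)(\cdot-\zeta_j)$. After rescaling, the four integrals in \eqref{exact} are $R^{-2}\int\Delta F_i\,\partial_x^2F_j$, $R^{-4}\int\partial_x^3F_i\,\partial_x^3F_j$, $R^{-4}(P_i+P_j)\int\partial_x^2F_i\,\partial_x^2F_j$ and $R^{-4}\int\prod_j\partial_x^2F_j$. Near each $\zeta_j$, only one factor is singular in the limit. With a partition of unity, we move its derivatives onto the other factors. This gives, with $\zeta_{ij}=\zeta_i-\zeta_j$,
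\begin{gather*}
\int\Delta F_i\,\partial_x^2F_j=\frac{3\mu}2\Big(\partial_x^2F^0(\zeta_{ij})+\partial_x^2h_j(\zeta_{ij})+\partial_x^2h_i(\zeta_{ji})\Big)+o(R^{-2}),\\
\int\partial_x^2F_i\,\partial_x^2F_j\to\frac{3\mu}2\,\partial_x^2F^1(\zeta_{ij}),\qquad\int\partial_x^3F_i\,\partial_x^3F_j\to-\frac{3\mu}2\,\partial_x^4F^1(\zeta_{ij}).
\end{gather*}
In the first line, the error is the term bilinear in $h_i$ and $h_j$. The triple integral tends to $T=\int\prod_j\partial_x^2F^0(\cdot-\zeta_j)$, in which the factors are distributions with disjoint singular supports. The same argument applies after a derivative in $\zeta$ or $\beta$. The expansion follows, with
\begin{equation}\label{W4full}
\boW_4=\frac{3\mu}8\sum_j\big(2P_jP_j(\zeta)-P_j^2\big)-\frac{3\mu}2\sum_{i\neq j}\partial_x^2k_j(\zeta_{ij})+\frac{3\mu}2\sum_{i<j}\partial_x^4F^1(\zeta_{ij})-T.
\end{equation}
This function is stationary in $P$ at $P(\zeta)$.

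Now let $\zeta_j=A\omega^j$, $\alpha=\arg A$ and $P_j=P_j(\zeta)=-24\Re\zeta_j^{-2}$. Since $\sum_{i\neq j}\zeta_{ij}^{-5}=\zeta_j^{-5}/9$, the terms containing $\beta$ are those in \eqref{W4}. The other terms in the second and third sums are monomials of degree $-4$ in $\zeta_{ij}$ and $\bar\zeta_{ij}$. Only those invariant under the rotation by $\omega$ survive the summation. They are $|\zeta_{ij}|^{-4}=|A|^{-4}/9$, $\bar\zeta_{ij}/\zeta_{ij}^5=-\bar A/(9A^5)$, and the conjugate of the latter.

To compute $T$, we use $\partial_x^2\log|z|=\pi\delta_0-\mathrm{p.v.}\Re z^{-2}$. The Dirac masses contribute to $72^{-3}T$ the amount
$$\pi\sum_j\prod_{i\neq j}\Re\zeta_{ij}^{-2}=-\frac\pi{12|A|^4}.$$
In the product of the three real parts, the terms which mix holomorphic and antiholomorphic factors cancel after integration, again by rotation. By Stokes' formula, the remaining contribution is
$$-\frac14\Re\ \mathrm{p.v.}\!\int\frac{dx\,dy}{(z^3-A^3)^2}=\frac\pi4\Re\sum_j\bar\zeta_j\,\underset{\zeta_j}{\rm Res}\,\frac1{(z^3-A^3)^2}=-\frac{\pi\cos6\alpha}{6|A|^4},$$
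since the residues are $-\frac29\zeta_j^{-5}$. Leaving aside $\beta$, the four terms in \eqref{W4full} are therefore $\mu|A|^{-4}$ times
$$324,\qquad-648-864\cos6\alpha,\qquad-216\cos6\alpha,\qquad324+648\cos6\alpha.$$
Their sum is $-432\cos6\alpha$.
\end{proof}

\subsection{The reduced function}

We have $\delta g(b_j)=R^{-4}g(\beta_j)$. Propositions \ref{I1} and \ref{interaction} thus lead to the function
$$\Phi(A,\beta)=\frac{16\mu}3\bigg(-81\Re\frac{\bar A}{A^5}+\sum_j\Big(9\Re\frac{\beta_j}{(A\omega^j)^5}-g(\beta_j)\Big)\bigg).$$

\begin{lemma}\label{critical}
The function $\Phi$ has an isolated critical point in $(\C\setminus\{0\})^4$ at which $\nabla\Phi$ has index $\pm1$.
\end{lemma}

\begin{proof}
For $\beta=|\beta|e^{i\phi}$, we compute
$$\nabla g(\beta)=-\frac43|\beta|^{-\frac73}e^{i\phi}\,\Gamma(\phi),\qquad\Gamma(\phi)=1+2\cos2\phi+3i\sin2\phi.$$
We have $\Im(\bar\Gamma\Gamma')=12+6\cos2\phi>0$. Hence $\Xi(\phi)=\phi+\arg\Gamma(\phi)$, normalized by $\Xi(0)=0$, is an odd analytic diffeomorphism of $\R$, and $\Xi(\phi+\pi)=\Xi(\phi)+3\pi$. In particular, the Hessian of $g$ is everywhere invertible.

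Write $A=\rho\,e^{i(\pi/2+s)}$. The equations $\nabla_{\beta_j}\Phi=0$ have the analytic solution given by
$$\Xi(\phi_j)=\frac{3\pi}2+\frac{4\pi j}3+5s,\qquad|\beta_j|^{\frac73}=\frac4{27}\rho^5|\Gamma(\phi_j)|.$$
There, by Euler's identity, the $j$-th term of the sum in $\Phi$ equals $-\frac73g(\beta_j)$. So $\Phi$ reduces to a positive multiple of
$$\rho^{-4}\cos6s-K_0\,\rho^{-\frac{20}7}L(s),\qquad L(s)=\sum_jf\Big(\frac{3\pi}2+\frac{4\pi j}3+5s\Big),$$
where $K_0>0$ and $f\circ\Xi=|\Gamma|^{-4/7}\Re\Gamma$. The function $f$ is analytic, even and $3\pi$-periodic. Hence $L$ is analytic and even on $\R$, and $L(0)=2f(\pi/6)-1$. When $\Xi(\phi)=\pi/6$, both $\phi$ and $\arg\Gamma$ lie in $(0,\pi/6)$, so that $f(\pi/6)=|\Gamma|^{3/7}\cos(\arg\Gamma)\geq\sqrt3/2$. Thus $L(0)>0$.

For $s$ small, the reduced function then has a non-degenerate minimum in $\rho$. Its value is a negative multiple of $L(s)^{7/2}(\cos6s)^{-5/2}$, which is even and analytic. It is not constant. Otherwise $L^7$ would be a non-zero multiple of $(\cos6s)^5$ on $\R$, whereas the zeros of $L^7$ have orders divisible by $7$. So $s=0$ is an isolated critical point and a strict extremum, and its index is $\pm1$. Eliminating the non-degenerate variables $\beta$ and $\rho$ changes at most the sign of the index.
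\end{proof}

\subsection{The approximate solution}

Let $\mathcal B\subset(\C\setminus\{0\})^4$ be a small closed ball centred at this critical point, and containing no other one. Our parameters are
\begin{equation}\label{parameters}
(A,\beta)\in\mathcal B,\qquad S\in\C\ \text{with}\ |S|\leq R^{-\frac32},\qquad s_j\in\C\ \text{with}\ |s_j|\leq s_*=r^{-\frac{27}4}.
\end{equation}
All the estimates below are uniform in them. We take $\zeta_j=A\omega^j+S\bar\omega^j$ and $P=P(\zeta)$. A Taylor expansion gives, smoothly in $(A,S)$,
\begin{equation}\label{W2}
\boW_2(\zeta)=-324\mu\Re\frac{S^2}{A^4}+O(|S|^3).
\end{equation}
We choose a cube root $a_j$ of $b_j$ continuously, and set
$$Y_j^e=(\partial_e\vartheta_{a_j})^{\sigma_j}(\cdot-Z_j),\qquad Y=\sum_jY_j^{s_j},\qquad\Theta^*=\Theta^0+Y.$$
Let $d_j-1$ be the distance to the set of the three points $Z_j+a$, with $a^3=b_j$. We denote the nine points so obtained by $z_1,\dots,z_9$. By Lemma \ref{local} and \eqref{global}, $\nabla\Theta^*$ is bounded in each space $H^k$, and $\Theta_x^*-\sum_lW(\cdot-z_l)\to0$ in $H^k$.

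By \eqref{eqj}, we have
$$I_0'(\Theta^0)\vartheta=-\int\boR\,\vartheta_x,\qquad\boR=\sum_{i<j}w_iw_j-R^{-2}\sum_jP_jw_j.$$
Set $q_j=\sum_{i\neq j}w_i-R^{-2}P_j$. By the choice of $P_j$, we have $q_j(Z_j)=O(R^{-4})$. Since an equilateral triangle satisfies \eqref{balance}, we also have $\nabla q_j(Z_j)=O(R^{-3}|S|+R^{-5})=O(R^{-4})$. On the disc $|z-Z_j|\leq\kappa R$, the higher derivatives of $q_j$ are $O(R^{-4})$, so that
\begin{equation}\label{qj}
|q_j|\leq KR^{-4}\langle z-Z_j\rangle^2,\qquad|\nabla q_j|\leq KR^{-4}\langle z-Z_j\rangle,\qquad\boR=q_jw_j+O(R^{-4}).
\end{equation}
Outside the three discs, $|\boR|\leq KR^{-2}\sum_jd_j^{-2}$. The derivatives obey the same bounds. Therefore
\begin{equation}\label{residual}
\|\boR\|_{H^k}\leq Kr^{-9},\qquad\|q_j\psi_x\|_{H^k}\leq Kr^{-9},
\end{equation}
for any $\psi$ such that $\psi_x$ and its derivatives are $O(d_j^{-3})$.

Let $G_j^e$ be the rescaled and translated version of the function $G_e$ in \eqref{Ge}. Then
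\begin{equation}\label{linY}
I_0''(\Theta^0)[Y_j^e,\vartheta]=-\int\big(G_j^e+q_j\,\partial_xY_j^e\big)\vartheta_x.
\end{equation}
Hence $I_0'(\Theta^*)\vartheta=-\int\boR^*\vartheta_x$, where, by Lemma \ref{hessian} and \eqref{residual},
\begin{equation}\label{Rstar}
\boR^*=\boR+\sum_j\big(G_j^{s_j}+q_j\,\partial_xY_j^{s_j}\big)+\frac12Y_x^2,\qquad\|\boR^*\|_{H^k}\leq Kr^{-9}.
\end{equation}

\subsection{The Lyapunov-Schmidt reduction}

Let $\boH_\delta$ be the Hilbert space of the pairs $U=(N,\Theta)$, with $\Theta$ defined up to a constant, such that
$$\|U\|_\delta^2=\int\Big(\frac{(N-\gamma\Theta_x)^2}\delta+|\nabla\Theta|^2+|\nabla_\delta N|^2\Big)<+\infty.$$
Let $\boH_\delta^2$ be the space with norm $\|U\|=\|(1-\Delta)U\|_\delta$. The map $DU=(N,\nabla_\delta N,\nabla\Theta)$ is bounded from $\boH_\delta$ to $L^2$, uniformly for $\delta$ small, and commutes with translations. We have
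$$\mathcal I_\delta(U)=\frac12\|U\|_\delta^2-\int C_\delta(DU),\qquad C_\delta=\frac16N\Theta_x^2+\frac\delta6N\Big(\Theta_y^2-\frac{|\nabla_\delta N|^2}{\varrho^2}\Big).$$
The gradient of $\mathcal I_\delta$ for the scalar product of $\boH_\delta$ is $\boF(U)=U-D^*C_\delta'(DU)$. Since $H^2(\R^2)$ is an algebra, $\boF$ is a smooth map from any fixed ball of $\boH_\delta^2$ to $\boH_\delta^2$ when $\delta$ is small, and its derivatives are uniformly bounded.

To a function $\Theta$, with $w=\Theta_x$, we associate the pair
$$\boU(\Theta)=\Big(\gamma w+\delta\Big(w_{xx}+\frac{w^2}6\Big),\ \Theta\Big).$$
We insert it in \eqref{Idelta} and in the first variation of \eqref{Idelta}, and expand in $\delta$. For $\phi=(\nu,\vartheta)$, we obtain
\begin{align}
\mathcal I_\delta(\boU(\Theta))&=I_0(\Theta)+\delta I_1(\Theta)+\delta^2\mathcal E_\delta(\Theta),\label{lift1}\\
\langle\boF(\boU(\Theta)),\phi\rangle_\delta&=\int\Big(\nabla\Theta\cdot\nabla\vartheta-\Big(w_{xx}+\frac{w^2}2\Big)\vartheta_x\Big)+\delta\langle\mathcal G_\delta(\Theta),\phi\rangle_\delta.\label{lift2}
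\end{align}
Indeed, the coefficient of $\nu$ vanishes at order zero. The term of order $\delta$ in the action is the integral of
$$-\frac12\Big(w_{xx}+\frac{w^2}6\Big)^2+\frac w2\Big(w_{xx}+\frac{w^2}6\Big)+\frac12w_y^2+\frac16ww_x^2-\frac16w\Theta_y^2,$$
which is $I_1(\Theta)$. The integral in \eqref{lift2} is $I_0'(\Theta)\vartheta$. When $\nabla\Theta$ stays bounded in $H^{10}$, the maps $\mathcal E_\delta$ (with values in $\R$), $\boU$ and $\mathcal G_\delta$ (with values in $\boH_\delta^2$) are uniformly bounded, together with their differentials.

Set $U^*=(N^*,\Theta^*)=\boU(\Theta^*)$. By \eqref{Rstar} and \eqref{lift2}, $\|\boF(U^*)\|\leq K\delta$. Let $\boT$ be the space of dimension $18$ spanned by the pairs $T_{l,e}=(\gamma\partial_eW,\partial_e\theta_W)(\cdot-z_l)$. Let $\Pi$ be the orthogonal projection of $\boH_\delta$ onto $\boT^\perp$.

\begin{lemma}\label{LS}
For $\delta$ small, there exists $\phi\in\boT^\perp$, continuous with respect to the parameters \eqref{parameters}, such that $\|\phi\|\leq K\delta$ and $\boF(U^*+\phi)\in\boT$.
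\end{lemma}

\begin{proof}
By the contraction principle, it suffices to show that $\Pi L$, where $L=\boF'(U^*)$, has a uniformly bounded inverse on $\boT^\perp\cap\boH_\delta^2$.

Let $\phi=(\nu,\vartheta)$ satisfy $\|\phi\|_\delta=1$. Then $\nu-\vartheta_x=O(\sqrt\delta)$ in $L^2$. For $\nabla\psi$ bounded in $H^4$, it follows that
\begin{equation}\label{linlim}
\langle L\phi,(\gamma\psi_x,\psi)\rangle_\delta=\int\Big(\nabla\psi\cdot\nabla\vartheta-(\psi_{xxx}+N^*\psi_x)\vartheta_x\Big)+O(\sqrt\delta).
\end{equation}
In particular, $\langle L\phi,T_{l,e}\rangle_\delta=o(1)$. Assume that $\phi\in\boT^\perp$ and $\|\Pi L\phi\|_\delta\to0$ along a sequence $\delta\to0$. Then $\|L\phi\|_\delta\to0$. Let $(v,\vartheta_\infty)$ be a weak limit of $\phi(\cdot+z_l)$. We have $v=\partial_x\vartheta_\infty\in L^2$, and $\boL v=0$ by \eqref{linlim}. The multiplier $\xi_1^2/(|\xi|^2+\xi_1^4)$ gains one derivative, so $v$ is in all the spaces $H^k$. By Theorem \ref{LWY} ii), $v=\partial_eW$, and then $\nabla\vartheta_\infty=\nabla\partial_e\theta_W$. The orthogonality to $\boT$ forces $e=0$.

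Thus $\vartheta(\cdot+z_l)\to0$ in $L^2_{\rm loc}$, up to constants. For a cut-off function $\chi$ centred at $z_l$, we deduce that
$$\int\chi\nu^2=-\int\vartheta\,\partial_x(\chi\nu)+o(1)\to0.$$
Hence $1=\langle L\phi,\phi\rangle_\delta+\int N^*\nu^2+o(1)\to0$, which is absurd.

Being self-adjoint, $\Pi L$ is therefore uniformly invertible on $\boT^\perp$. It follows that $\|\phi\|_\delta\leq K\|L\phi\|_\delta+K\|(1-\Pi)\phi\|_\delta$ on $\boH_\delta$. We apply this inequality to the difference quotients of $\phi$, and then to those of $\nabla\phi$. Since $DU^*$ is bounded in $C^2$ and the $T_{l,e}$ are smooth, this gives the bound in $\boH_\delta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $U=U^*+\phi$ be given by Lemma \ref{LS}. We have to choose the parameters so that $\boF(U)=0$. For $\nabla\psi$ bounded in $H^{10}$, set
$$\mathcal P(\psi)=\langle\boF(U),\boU'(\Theta^*)\psi\rangle_\delta.$$
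Assume that $I_0''(\Theta^*)[\psi,\vartheta]=-\int G_\psi\vartheta_x$ for all $\vartheta$. Differentiating \eqref{lift2}, we get $\|\boF'(U^*)\,\boU'(\Theta^*)\psi\|_\delta\leq K(\|G_\psi\|_{L^2}+\delta)$. We expand $\boF$ at $U^*$, and use the symmetry of $\boF'(U^*)$ and \eqref{lift1}. This gives
\begin{equation}\label{project}
\mathcal P(\psi)=I_0'(\Theta^*)\psi+\delta I_1'(\Theta^*)\psi+O\big(r^{-16}+r^{-8}\|G_\psi\|_{L^2}\big).
\end{equation}
We apply \eqref{project} to three kinds of functions $\psi$. Below, $e$ is a unit vector, and derivatives in $Z_j$, $\zeta_j$, $b_j$ or $\beta_j$ are taken at fixed $P$.

\medskip\noindent\textbf{Step 1.} \emph{For $\psi=e\cdot\nabla_{Z_j}\Theta^*=-\partial_e(\Theta_j+Y_j^{s_j})$, we have}
\begin{equation}\label{eq1}
R^5\,\mathcal P(\psi)=e\cdot\nabla_{\zeta_j}\big(R^2\boW_2+\boW_4\big)+o(1).
\end{equation}

Here $G_\psi=e\cdot\nabla_{Z_j}\boR^*$. We have $\nabla_{Z_j}\boR=-q_j\nabla w_j$, and the derivatives of the other terms in \eqref{Rstar} are $O(r^{-3}s_*)$ in $L^2$. By \eqref{residual}, $\|G_\psi\|_{L^2}\leq Kr^{-9}$. The error in \eqref{project} is thus $O(r^{-16})=o(R^{-5})$.

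The main term is the derivative in $Z_j$ of $(I_0+\delta I_1)(\Theta^*)$. We expand the integrands into monomials. A monomial has a non-zero derivative only if it is a product $B_1B_2$, where $B_1$ is a non-empty product of factors from the $j$-th cluster, and $B_2$ is a non-empty product of factors from the others. Then
$$|\partial^\alpha B_1|\leq Kd_j^{-2-|\alpha|},\qquad|\partial^\alpha B_2|\leq K\sum_{i\neq j}d_i^{-2-|\alpha|}.$$
Integrating by parts on $|z-Z_j|\leq\kappa R$, we get $\int B_2\,\partial_eB_1=O(R^{-3}\log R)$. Each monomial which does not come from $I_0(\Theta^0)$ carries an extra factor $O(s_*)$ or $\delta$. Since $s_*R^{-3}\log R=o(R^{-5})$, Proposition \ref{interaction} gives \eqref{eq1}.

\medskip\noindent\textbf{Step 2.} \emph{For $\psi=r^2\,e\cdot\nabla_{b_j}\Theta_j$, we have}
\begin{equation}\label{eq2}
r^{13}\,\mathcal P(\psi)=e\cdot\nabla_{\beta_j}\Phi(A,\beta)+o(1).
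\end{equation}

By \eqref{global}, $\nabla\psi$ and its derivatives are $O(d_j^{-3})$. Differentiating \eqref{eqj} in $b_j$ gives $G_\psi=(q_j+Y_x)\psi_x$. The error in \eqref{project} is thus $O(r^{-8}s_*)=o(r^{-13})$. Next,
$$I_0'(\Theta^*)\psi=I_0'(\Theta^0)\psi-\int q_j\psi_xY_x-\frac12\int\psi_xY_x^2=I_0'(\Theta^0)\psi+O(r^{-9}s_*+s_*^2),$$
and $s_*^2=r^{-27/2}$. In $I_1'(\Theta^*)\psi$, removing $Y$ and the other two clusters costs $O(R^{-2})$, because $\int d_j^{-3}d_i^{-2}\leq KR^{-2}$. So does replacing $\sigma_j$ by $1$, because each monomial scales by a power of $\sigma_j$. Therefore
$$\mathcal P(\psi)=r^2\,e\cdot\nabla_{b_j}\big(I_0(\Theta^0)+\delta I_1(\theta_{b_j})\big)+o(r^{-13}).$$
Propositions \ref{I1} and \ref{interaction} give \eqref{eq2}.

\medskip\noindent\textbf{Step 3.} \emph{For $\psi=Y_j^e$, we have}
\begin{equation}\label{eq3}
\mathcal P(\psi)=-8\mu\Re\frac{e\,s_j}{a_j^4}+O(r^{-11}\log r).
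\end{equation}

By \eqref{linY} and Lemma \ref{hessian}, $\|G_\psi\|_{L^2}\leq Kr^{-3}$, so the error in \eqref{project} is $O(r^{-11})$. Arguing as in Step 2, we deduce from the same lemma that $\delta I_1'(\Theta^*)\psi=O(r^{-11}\log r)$. Moreover,
$$I_0'(\Theta^*)\psi=-\int\boR\psi_x+I_0''(\Theta^0)[\psi,Y]+O(s_*^2).$$
By \eqref{residual}, \eqref{linY} and Lemma \ref{hessian}, the second term is $-8\mu\Re(es_j/a_j^4)+O(r^{-5}s_*)$.

It remains to bound the first term. The function $\psi_x$ is odd about the centre of the displaced lump, and bounded in $L^1$. Consider the disc of radius $\kappa r$ with this centre. On it, $w_j$ is the sum of an even function which is $O(d_j^{-2})$ and of a term $O(r^{-2})$. By \eqref{qj}, we also have $q_j=O(r^{-10})$ and $\nabla q_j=O(r^{-11})$ there. So the odd part of $\boR$ is $O(r^{-11})$ on this disc. Outside the disc, $\psi_x$ is $O(r^{-2})$ in $L^2$, while $\|\boR\|_{L^2}\leq Kr^{-9}$. Hence $\int\boR\psi_x=O(r^{-11})$.

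\medskip\noindent\textbf{Step 4.} \emph{Choice of the parameters.}

Write $S=R^{-3/2}\tilde S$ and $s_j=s_*\tilde s_j$, so that $\tilde S$ and the $\tilde s_j$ range over the closed unit disc. We combine the functions $\psi$ of Step 1 according to the variations of $A$, and then of $S$. Recall that $\nabla_P\boW_4=0$ at $P(\zeta)$. By \eqref{W4} and \eqref{W2}, the right-hand sides of \eqref{eq1} become
$$e\cdot\nabla_A\Phi(A,\beta)+o(1)\qquad\text{and}\qquad R^{\frac12}\Big(-648\mu\Re\frac{e\tilde S}{A^4}+o(1)\Big).$$
In \eqref{eq3}, the error is $o(r^{-4}s_*)$. After normalization, we thus have $16$ real equations $\mathcal P(\psi)=0$ for the $16$ real parameters. They define a continuous map, which converges uniformly as $\delta\to0$ to
$$(A,\beta,\tilde S,\tilde s)\mapsto\big(\nabla\Phi(A,\beta),\ M(A)\tilde S,\ (M_j(\beta_j)\tilde s_j)_j\big),$$
where $M$ and the $M_j$ are continuous families of invertible $2\times2$ matrices. By Lemma \ref{critical}, the limit map has a single zero, which is interior, and its degree is $\pm1$. Hence the $16$ equations have a solution for every small $\delta$. This solution tends to the zero of the limit map.

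\medskip\noindent\textbf{Step 5.} \emph{For these parameters, $\boF(U)=0$.}

The vector $\boF(U)\in\boT$ is orthogonal to the $16$ vectors $\boU'(\Theta^*)\psi$ above. By translation invariance, it is also orthogonal to $\partial_xU$ and $\partial_yU$. By \eqref{series}, each of these $18$ vectors has the same scalar products with the $T_{l,e}$, up to $o(1)$, as some sum $\sum_lT_{l,e_l}$. We list the corresponding displacements $(e_l)\in\C^9$.

The variations of $A$ and $S$ and the global translations move the clusters by complex multiples of $(\omega^j)_j$, $(\bar\omega^j)_j$ and $(1)_j$. They span the independent translations of the three clusters. Within a cluster, Step 2 provides the multiples of $(r^2a^{-2})_{a^3=b_j}$, whose three entries are distinct. Step 3 provides the displacements of one lump. Together, these displacements form a real basis of $\C^9$, uniformly in $\delta$. Hence $\boF(U)=0$ for $\delta$ small.

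\medskip
The pair $U=(N,\Theta)$ therefore solves the Euler-Lagrange equations of \eqref{Idelta}. Since $DU$ is bounded in $H^2$, formulae \eqref{slow} define a finite energy solution $u_\eps$ to \eqref{TWc} without zeros. The functions $N$ and $\Theta_x$ differ from $\sum_lW(\cdot-z_l)$ by $o(1)$ in $L^2$, so that $\m(u_\eps)\to9$ by \eqref{level}. Proposition \ref{Sobolev} and interpolation give the convergence in $W^{k,p}$. Finally, the points $z_l$ are $RA\omega^j+a_j\omega^{l'}+o(1)$, with $j,l'\in\{-1,0,1\}$. Here $R=2^{3/8}\eps^{-3/4}$, $a_j^3=R\beta_j$, and $A$ and the $\beta_j$ have non-zero limits. Theorem \ref{thm2} is proved. \qed

\begin{remark}\label{three}
The same setting recovers the existence of waves near $w_0$, due to \cite{LWY2}, and shows that their level tends to $3$. By \cite[Theorem 1]{LWY2}, the decaying solutions to the linearization of \eqref{SW} at $w_0$ are spanned by the derivatives of $w_b$ in $z$ and $b$ at $b=0$. These are odd in $z$. On the pairs with $N$ even and $\Theta$ odd, the proof of Lemma \ref{LS} thus applies to $U^*=\boU(\theta_0)$ with $\boT=\{0\}$. It gives a solution $U^*+O(\delta)$. Hence Corollary \ref{cor1} fails if its strict inequality is replaced by a weak one.
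\end{remark}

\begin{thebibliography}{99}

\bibitem{AMM} H. Airault, H.P. McKean and J. Moser. Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem. \emph{Comm. Pure Appl. Math.} 30 (1977), 95--148.

\bibitem{BGS} F. B\'ethuel, P. Gravejat and J.-C. Saut. On the KP I transonic limit of two-dimensional Gross-Pitaevskii travelling waves. \emph{Dyn. Partial Differ. Equ.} 5 (2008), 241--280. arXiv:0806.1122.

\bibitem{CM} D. Chiron and M. Mari\c s. Rarefaction pulses for the nonlinear Schr\"odinger equation in the transonic limit. \emph{Comm. Math. Phys.} 326 (2014), 329--392.

\bibitem{CS} D. Chiron and C. Scheid. Multiple branches of travelling waves for the Gross-Pitaevskii equation. \emph{Nonlinearity} 31 (2018), 2809--2853.

\bibitem{DG} J.J. Duistermaat and F.A. Gr\"unbaum. Differential equations in the spectral parameter. \emph{Comm. Math. Phys.} 103 (1986), 177--240.

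\bibitem{GPS} K.A. Gorshkov, D.E. Pelinovsky and Yu.A. Stepanyants. Normal and anomalous scattering, formation and decay of bound states of two-dimensional solitons described by the Kadomtsev-Petviashvili equation. \emph{JETP} 77 (1993), 237--245.

\bibitem{GLQW} C. Gui, S. Lai, G. Qin and J. Wei. Planar Gross-Pitaevskii traveling waves at every subsonic speed. arXiv:2609.08906.

\bibitem{JR} C.A. Jones and P.H. Roberts. Motions in a Bose condensate IV. Axisymmetric solitary waves. \emph{J. Phys. A} 15 (1982), 2599--2619.

\bibitem{LWWY} Y. Liu, Z. Wang, J. Wei and W. Yang. From KP-I lump solution to travelling waves of Gross-Pitaevskii equation. arXiv:2110.15472.

\bibitem{LW} Y. Liu and J. Wei. Nondegeneracy, Morse index and orbital stability of the KP-I lump solution. \emph{Arch. Ration. Mech. Anal.} 234 (2019), 1335--1389.

\bibitem{LWY1} Y. Liu, J. Wei and W. Yang. Uniqueness of lump solution to the KP-I equation. arXiv:2309.01048.

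\bibitem{LWY2} Y. Liu, J. Wei and W. Yang. Lump type solutions: B\"acklund transformation and spectral properties. arXiv:2312.01063.

\end{thebibliography}

\end{document}
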